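\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\na}{\nabla}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of linear stability in Serrin's problem]{A short proof of linear stability in Serrin's problem and in the parallel surface problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
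Let $u$ be a positive solution of $-\De u=f(u)$ in a bounded domain $\Om\subset\RR^N$, vanishing on the boundary $\Ga$, with $f$ locally Lipschitz and inner normal derivative $u_\nu>0$. The stability theorems of Ciraolo, Magnanini and Vespri place $\Ga$ between two concentric spheres whose radii satisfy
$$
r_e-r_i\le C\,\de^{-1}[u]_{\Ga^\de}\quad\mbox{and}\quad r_e-r_i\le C\,[u_\nu]_\Ga .
$$
Here $\Ga^\de$ is the parallel surface at distance $\de$ and the brackets denote Lipschitz seminorms.

We give a short proof of both estimates. It uses only the qualitative method of moving planes and textbook elliptic estimates. Carleson's inequality, the corner lemma and lower bounds for $u$ in terms of the distance from $\Ga$ are not needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of linear stability for two overdetermined problems. Both concern solutions of
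\begin{equation}\label{pb}
\De u+f(u)=0\ \mbox{ and }\ u>0\ \mbox{ in }\Om,\qquad u=0\ \mbox{ on }\Ga,
\end{equation}
where $\Om\subset\RR^N$, $N\ge2$, is a bounded connected open set with boundary $\Ga$, and $f:[0,\infty)\to\RR$ is locally Lipschitz. In \emph{Serrin's problem} \cite{Se}, the derivative $u_\nu$ along the inner unit normal $\nu$ is required to be constant on $\Ga$. In the \emph{parallel surface problem}, $u$ is required to be constant on the set $\Ga^\de$ of points of $\Om$ at a small distance $\de$ from $\Ga$. Either condition forces $\Om$ to be a ball.

The stability question asks for concentric balls with
\begin{equation}\label{balls}
B_{r_i}\subset\Om\subset B_{r_e}
\end{equation}
such that $r_e-r_i$ is controlled by the failure of the extra condition. This failure will be measured by the seminorm
$$
[g]_S=\sup_{x,y\in S,\ x\ne y}\frac{|g(x)-g(y)|}{|x-y|}.
$$

For Serrin's problem, Aftalion, Busca and Reichel \cite{ABR} obtained a logarithmic estimate. H\"older estimates followed in \cite{BNST} for constant $f$, and in \cite{CMV1} under a geometric restriction on $\Om$. For the parallel surface problem, a linear estimate was proved in \cite{CMS}, with a constant that grows exponentially as $\de\to0$. Ciraolo, Magnanini and Vespri \cite[Theorems 4.2 and 5.3]{CMV2} then arrived at
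\begin{equation}\label{goal}
r_e-r_i\le C\,\de^{-1}[u]_{\Ga^\de}\qquad\mbox{and}\qquad r_e-r_i\le C\,[u_\nu]_\Ga
\end{equation}
for $C^{2,\tau}$ domains, with $C$ independent of $\de$. The later methods of \cite{Fe,MP,GO} treat constant $f$, and the recent one of \cite{ZZ} gives H\"older rates under convexity assumptions. We know of no other proof of \eqref{goal} for general $f$.

The argument of \cite{CMV2} needs three quantitative Hopf-type lemmas and the boundary estimates of \cite{BCN}. It then passes through the propagation and approximation results of \cite{CMS}, and through the construction in \cite{ABR} of a center from $N$ orthogonal hyperplanes. We use none of these results. Three observations replace them.
\begin{enumerate}[(i)]
\item The difference quotient of $u$ between a point and its mirror image solves an equation in $\RR^{N+2}$ for which the reflecting hyperplane is no longer a boundary. One interior Harnack inequality and one radial barrier then cover all critical configurations.
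\item A combination of $u$ and $|\na u|^2$ is non-negative far from $\Ga$ and negative on $\Ga$, whatever the sign of $f(0)$. This allows smallness to spread through the whole interior of $\Om$.
\item The barycenter of a truncation of $u$ is close to every critical hyperplane. Thus no estimate on the distance between $\Ga$ and its reflection is needed.
\end{enumerate}

Several ingredients have earlier sources. The change of dimension in (i) is a classical device. Dipierro, Kwa\'snicki, Thompson and Valdinoci \cite[Section 2]{DKTV} use it to derive a Harnack inequality for odd solutions, and a common treatment of the two critical configurations appears, for the fractional Laplacian, in \cite{DPTV}. Our barrier is Hopf's; multiplied by $x_1$, it is the one in \cite[Lemma 3.3]{CMV2}. Observation (ii) rests on Glaeser's inequality \cite{Gl}, and the connectedness argument it feeds is modeled on \cite{ABR} and \cite[Theorem 3.5]{CMS}. The center of mass of the domain is used with moving planes in \cite{CV}. The final passage from hyperplanes to radii is a version of \cite[Proposition 7]{ABR}; see also \cite{CFMN}.

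Section 2 fixes the notation and states the classical facts that we quote. Section 3 contains the two lemmas behind (i) and (ii). The first estimate in \eqref{goal} is proved in Section 4 (Theorem \ref{th:parallel}) and the second in Section 5 (Theorem \ref{th:serrin}).

\section{Moving planes and a difference quotient}

Throughout, $\Ga$ is of class $C^2$ and $u\in C^2(\overline\Om)$ solves \eqref{pb}. As in \cite[Section 4]{CMV2}, we suppose that
\begin{equation}\label{c0}
u_\nu\ge c_0>0\ \mbox{ on }\Ga .
\end{equation}
When $f(0)\ge0$, such a $c_0$ exists by Hopf's lemma.

Let $\fd$ be the diameter of $\Om$, and let $\fr$ be the largest radius such that every point of $\Ga$ is touched by an interior ball of that radius. Let $M=\max u$, let $L$ be the Lipschitz constant of $f$ on $[0,M]$, and let $K$ bound $|\na u|$ and the operator norm of $\na^2u$ on $\overline\Om$. A \emph{constant} will be a positive number depending only on
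$$
N,\quad \fd,\quad \fr,\quad M,\quad L,\quad c_0,\quad K.
$$

In the setting of \cite{CMV2}, where $\Ga$ and $u$ are of class $C^{2,\tau}$, the number $K$ can be replaced in this list by the $C^{2,\tau}$-regularity of $\Ga$. Indeed, testing \eqref{pb} with a bump function supported in a ball of radius $\fr$ gives $|f(0)|\le LM+C_NM\fr^{-2}$. Since $\|f(u)\|_{C^{0,\tau}}\le|f(0)|+L\|u\|_{C^{0,\tau}}$, the global Schauder estimate and interpolation \cite[Theorem 6.6 and Lemma 6.35]{GT} then bound $K$. Our constants therefore have the same dependence as those in \cite{CMV2}.

Set $d(x)=\dist(x,\RR^N\setminus\Om)$, and $p^\de=p+\de\,\nu(p)$ for $p\in\Ga$. Since $B_\fr(p^\fr)\subset\Om$, for $0<\de<\fr$ the point $p$ is the unique point of $\Ga$ nearest to $p^\de$. Hence the nearest point projection is continuous in $\{0<d<\fr\}$, and $\Ga^\de=\{p^\de:p\in\Ga\}$ is a $C^1$ hypersurface with normal $\nu(p)$ at $p^\de$. Moreover, $\{d\ge\de\}$ is connected: it is the image of $\Om$ under the continuous map that sends $p^t$ to $p^\de$ for $0<t<\de$ and fixes all other points.

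For a unit vector $\om$ and $\mu\in\RR$, write
$$
\pi_\mu=\{x: x\cdot\om=\mu\},\qquad \Om_\mu=\{x\in\Om: x\cdot\om>\mu\}.
$$
The following is the classical outcome of moving $\pi_\mu$ to its first critical position; see \cite{Se}, \cite[Theorem 2.1]{GNN}, and also \cite{BN,Fr}. It involves no overdetermined condition and no assumption on the sign of $f(0)$.

\begin{prop}\label{mp}
For every unit vector $\om$ there is $\la=\la(\om)$ with the following properties, where $x'$ denotes the reflection of $x$ in $\pi_\la$.
\begin{enumerate}[\rm(a)]
\item For every $\mu\ge\la$, the reflection in $\pi_\mu$ maps $\Om_\mu$ into $\Om$.
\item $u(x')\ge u(x)$ for every $x\in\Om_\la$.
\item There is $p\in\Ga$ for which one of the following holds:

{\rm(S1)} $p\cdot\om>\la$ and $p'\in\Ga$;

{\rm(S2)} $p\cdot\om=\la$ and $\nu(p)\cdot\om=0$.
\end{enumerate}
\end{prop}

We fix one such $\la$ and $p$ for each $\om$. When working with a single direction, we choose coordinates in which $\om=e_1$ and $\la=0$. Let
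$$
X=\Om\cap\Om',\qquad \xi=p^\fr ,
$$
where $\Om'$ is the reflection of the whole of $\Om$. The open set $X$ is symmetric, and $2|x_1|=|x-x'|\le\fd$ in $X$. In case (S1), property (a) makes $\Ga$ and its reflection tangent at $p'$, with the same inner normal. So in both cases $p'\in\Ga$ and $\nu(p')=\nu(p)'$. It follows that
\begin{equation}\label{contact}
(p^\de)'=(p')^\de\quad\mbox{and}\quad B_\fr(\xi)\subset X,
\end{equation}
because the reflection of $B_\fr(\xi)$ is the interior ball at $p'$.

On all of $X$ we define
$$
w(x)=u(x')-u(x),\qquad
h(x)=\begin{cases} w(x)/(2x_1)&\mbox{if }x_1\ne0,\\ -u_{x_1}(x)&\mbox{if }x_1=0.\end{cases}
$$
The function $w$ is odd in $x_1$ and solves $\De w+c\,w=0$, where $c=(f(u(x'))-f(u(x)))/w(x)$ if $w(x)\ne0$ and $c=0$ otherwise. Thus $|c|\le L$. The function $h$ is even in $x_1$, and $h\ge0$ by (b). Also $h\in C^1(X)$, since near the hyperplane
$$
h(x)=-\frac12\int_{-1}^1u_{x_1}(tx_1,x_2,\dots,x_N)\,dt .
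$$

The plan is to show that the values $h(\xi)$, as $\om$ varies, control $r_e-r_i$, and that they are controlled in turn by either seminorm in \eqref{goal}. Besides the weak maximum principle \cite[Theorem 8.1]{GT}, we use two interior estimates.
\begin{enumerate}
\item[(H)] If $V\ge0$ is a locally Lipschitz weak solution of $\De V+cV=0$ in a ball $B_R\subset\RR^n$ and $|c|\le L$, then $\sup_{B_{R/2}}V\le H\inf_{B_{R/2}}V$, with $H=H(n,L,R)\ge1$ \cite[Corollary 8.21]{GT}.
\item[(G)] If $v\in C^2(B_R(x))$, then $|\na v(x)|\le C_N(R^{-1}\sup|v|+R\sup|\De v|)$, the suprema being taken over $B_R(x)$ \cite[Theorem 3.9]{GT}.
\end{enumerate}

\section{Two estimates}

In the first lemma the balls may cross the critical hyperplane in any way.

\begin{lm}\label{lm:lift}
For each $R>0$ there is a number $A_R$, depending only on $N$, $L$, $\fd$ and $R$, with the following properties.
\begin{enumerate}[\rm(i)]
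\item If $B_R(a)\subset X$ and $R/2\le|x-a|<R$, then
$$
h(a)\le A_R\,\frac{h(x)}{R-|x-a|}.
$$
\item If $E$ is connected and $B_R(x)\subset X$ for every $x\in E$, then
$$
|w(x)|+|\na w(x)|\le A_R\,h(a)\quad\mbox{for all }x,a\in E.
$$
\end{enumerate}
\end{lm}

\begin{proof}
For $(x,y)\in\RR^N\times\RR^2$, put
$$
\Pi(x,y)=\Big(\sqrt{x_1^2+|y|^2},x_2,\dots,x_N\Big),
$$
and let $V=h\circ\Pi$ on $\Pi^{-1}(X)$. Then $V$ is non-negative and locally Lipschitz, and $V(x,0)=h(x)$. Where $x_1\neq0$, the equation for $w=2x_1h$ reads
$$
\De h+\frac2{x_1}\,h_{x_1}+c\,h=0 .
$$
Since $\partial_s^2+\frac2s\partial_s$ is the radial Laplacian in $\RR^3$, this says that
$$
\De V+(c\circ\Pi)\,V=0
$$
away from the subspace $Z=\{x_1=0,\ y=0\}$. The equation holds weakly across $Z$ as well. Indeed, $Z$ has codimension $3$ and $\na V$ is locally bounded, so cutting off a test function at distance $t$ from $Z$ produces an error $O(t^{-1}\cdot t^3)$.

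Suppose that $B_R(a)\subset X$. The map $\Pi$ is $1$-Lipschitz, $\Pi(a,0)\in\{a,a'\}$, and $X$ is symmetric. Hence $V$ is defined in the ball of $\RR^{N+2}$ with center $(a,0)$ and radius $R$, and (H) applies there. In particular,
\begin{equation}\label{harnack}
h(x)\le H\,h(a)\quad\mbox{if }|x-a|\le R/2 .
\end{equation}

(i) Let $t$ be the distance from $(a,0)$ in $\RR^{N+2}$, and let $\psi(t)=t^{-\al}-R^{-\al}$ with $\al=N+R\sqrt L$. In the annulus $R/2<t<R$ we have
$$
\De\psi=\al(\al-N)\,t^{-\al-2}\ge L\psi\quad\mbox{and}\quad \De V\le LV .
$$
By (H), $V\ge h(a)/H$ on the inner sphere, while $V\ge0$ and $\psi\to0$ as $t\to R$. The maximum principle for $\De-L$ and the convexity of $\psi$ give
$$
V\ge\frac{h(a)}{H}\,\frac{\psi(t)}{\psi(R/2)}\ge\frac{h(a)}{H}\,\frac{\al\,(R-t)}{(2^\al-1)R}
$$
in the annulus. Evaluating at $(x,0)$ proves (i).

(ii) Since $E$ is connected, it contains a sequence $a=a_0,\dots,a_n=x$ with $|a_{k+1}-a_k|\le R/2$. Choose one with $n$ minimal. The balls $B_{R/4}(a_k)$ with $k$ even are then disjoint subsets of $\Om$, so $n+1\le2(4\fd/R)^N$. Iterating \eqref{harnack}, we get
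$$
|w|\le\fd\,h\le\fd\,H^{n+1}h(a)\quad\mbox{in }B_{R/2}(x).
$$
As $|\De w|\le L|w|$, the bound for $\na w(x)$ follows from (G).
\end{proof}

The second lemma says that, where $w$ is small, the mirror image of a point far from $\Ga$ is also far from $\Ga$. Set
$$
\si=\min\Big\{1,\frac\fr2,\frac M{2K}\Big\},\qquad
\rho=\frac{\si c_0^2}{8K^2},\qquad G=\{x: d(x)\ge\si\}.
$$
The set $G$ is connected and does not depend on $\om$. Also $\rho<\si$, because $c_0\le K$.

\begin{lm}\label{lm:depth}
If $x\in G\cap X$ and $|w(x)|+|\na w(x)|<2K\rho$, then $d(x')>\rho$.
\end{lm}

\begin{proof}
Let $s=\si/K$ and $\Phi=u-\frac s2|\na u|^2$. Since $s|\na u(x)|\le\si\le d(x)$ and $Ks\le1$, Taylor's formula gives
$$
0\le u\big(x-s\na u(x)\big)\le u(x)-s|\na u(x)|^2+\frac{Ks^2}2|\na u(x)|^2\le\Phi(x).
$$
The lengths of $\na u(x')$ and $\na u(x)$ are at most $K$ and differ by at most $|\na w(x)|$. Therefore
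$$
\Phi(x')\ge\Phi(x)-|w(x)|-sK|\na w(x)|>-2K\rho .
$$
On the other hand, $\Phi\le-sc_0^2/2=-4K\rho$ on $\Ga$ by \eqref{c0}, and $|\na\Phi|\le K+sK^2\le2K$. Integrating along a shortest segment from $\Ga$ to $x'$, we find $\Phi(x')\le-4K\rho+2Kd(x')$. The two bounds for $\Phi(x')$ give $d(x')>\rho$.
\end{proof}

\section{Approximate symmetry}

We begin with a single direction. The estimate holds on all of $G$, even if the cap $\Om_\la$ has several components.

\begin{theorem}\label{th:one}
If $A_\rho\,h(\xi)<2K\rho$, then $G\subset X$ and $|w|\le A_\rho\,h(\xi)$ on $G$.
\end{theorem}

\begin{proof}
The open set $U=\{x: d(x)>\rho,\ d(x')>\rho\}$ contains $\xi$, by \eqref{contact}. Let $E$ be the component of $U$ containing $\xi$. Every ball of radius $\rho$ centered in $\overline E$ lies in $X$, so Lemma \ref{lm:lift}(ii) gives
$$
|w|+|\na w|\le A_\rho\,h(\xi)<2K\rho\quad\mbox{on }\overline E .
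$$
If $x\in G\cap\overline E$, then $d(x)\ge\si>\rho$, and $d(x')>\rho$ by Lemma \ref{lm:depth}. Thus $x\in U\cap\overline E=E$. So $G\cap E$ is both open and closed in $G$, and it contains $\xi$. Since $G$ is connected, $G\subset E$.
\end{proof}

We now let the direction vary. Recall that $h$ and $\xi$ depend on $\om$, and put
$$
\ep=\sup_{|\om|=1}h(\xi).
$$

\begin{theorem}\label{th:all}
There are a constant $C$ and concentric balls satisfying \eqref{balls} such that $r_e-r_i\le C\ep$.
\end{theorem}

\begin{proof}
We may assume that $\ep$ is smaller than any given constant $\ep_0$. Otherwise we center the balls at any point of $\Om$ and use $r_e-r_i\le\fd\le\fd\,\ep/\ep_0$. In particular, we may assume that Theorem \ref{th:one} applies in every direction.

Extend $u$ by zero outside $\Om$, and define
$$
\varphi=\max\{u-M/2,\,0\},\qquad m=\int\varphi\,dx,\qquad z=\frac1m\int x\,\varphi(x)\,dx .
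$$
Since $u\le Kd$, the function $\varphi$ vanishes outside $G$. Since $u\ge3M/4$ within distance $M/(4K)$ of a maximum point, $m\ge\frac M4|B_{M/(4K)}|$.

Fix a direction, with the usual coordinates. The difference $\varphi(x)-\varphi(x')$ vanishes outside $G\cup G'$. By Theorem \ref{th:one}, this set lies in $X$, and on it $|\varphi(x)-\varphi(x')|\le|w(x)|\le A_\rho\ep$. Hence
$$
2m\,|z_1|=\Big|\int x_1\,[\varphi(x)-\varphi(x')]\,dx\Big|\le\fd\,|B_\fd|\,A_\rho\,\ep .
$$
The point $z$ does not depend on the direction. So there is a constant $C_1$ such that
\begin{equation}\label{center}
|\la(\om)-z\cdot\om|\le C_1\ep\quad\mbox{for every }\om .
\end{equation}

Now take any $x\in\Om$ and $y\notin\Om$, and set
$$
\om=\frac{x-y}{|x-y|},\qquad\mu=\frac{x+y}2\cdot\om .
$$
The reflection in $\pi_\mu$ sends $x\in\Om_\mu$ to $y\notin\Om$, so $\mu<\la(\om)$ by Proposition \ref{mp}(a). By \eqref{center},
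$$
|x-z|^2-|y-z|^2=2|x-y|\,(\mu-z\cdot\om)\le2C_1\ep\,\big(|x-z|+|y-z|\big),
$$
that is, $|x-z|-|y-z|\le2C_1\ep$. Thus the radii
$$
r_e=\sup_{x\in\Om}|x-z|,\qquad r_i=\inf_{y\notin\Om}|y-z|
$$
satisfy $r_e-r_i\le2C_1\ep$, and \eqref{balls} holds with center $z$. Finally $r_e\ge\fr$, so $r_i>0$ once $\ep_0\le\fr/(2C_1)$.
\end{proof}

It remains to bound $\ep$. By \eqref{contact}, Lemma \ref{lm:lift}(i) applies with $a=\xi$, $R=\fr$ and $x=p^\de$. It gives
\begin{equation}\label{hopf}
h(\xi)\le A_\fr\,\frac{h(p^\de)}\de\quad\mbox{for }0<\de\le\fr/2 .
\end{equation}

\begin{theorem}[Parallel surfaces]\label{th:parallel}
Let $\Om$ be a bounded domain with $C^2$ boundary, and let $u\in C^2(\overline\Om)$ satisfy \eqref{pb} and \eqref{c0}. There are a constant $C$ and concentric balls satisfying \eqref{balls} such that
$$
r_e-r_i\le C\,\de^{-1}[u]_{\Ga^\de}\quad\mbox{for every }\de\in(0,\fr/2].
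$$
\end{theorem}

\begin{proof}
By Theorem \ref{th:all} and \eqref{hopf}, it suffices to show that $h(p^\de)\le[u]_{\Ga^\de}$ in every direction. In case (S1), $p^\de$ and $(p^\de)'=(p')^\de$ are distinct points of $\Ga^\de$, since their nearest points on $\Ga$ are distinct. Hence
\begin{equation}\label{quotient}
h(p^\de)=\frac{|u((p')^\de)-u(p^\de)|}{|(p')^\de-p^\de|}\le[u]_{\Ga^\de}.
\end{equation}
In case (S2), $p^\de$ lies on the critical hyperplane and $e_1$ is tangent to $\Ga^\de$ at $p^\de$. Hence $h(p^\de)=|u_{x_1}(p^\de)|\le[u]_{\Ga^\de}$.
\end{proof}

\section{Serrin's problem}

For Serrin's problem we let $\de\to0$ in \eqref{hopf}. The limit is needed only at the contact point $p$, so no estimate of $[u]_{\Ga^\de}$ is required.

\begin{lm}\label{lm:limit}
In every direction, $\lim_{\de\to0^+}h(p^\de)/\de\le[u_\nu]_\Ga$.
\end{lm}

\begin{proof}
In case (S1), we use the equality in \eqref{quotient} and the fact that $u=0$ on $\Ga$:
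$$
\frac{h(p^\de)}\de\longrightarrow\frac{|u_\nu(p')-u_\nu(p)|}{|p'-p|}\le[u_\nu]_\Ga .
$$
In case (S2), $e_1$ is tangent to $\Ga$ at $p$, so $u_{x_1}(p)=0$ and
$$
\frac{h(p^\de)}\de=\frac{|u_{x_1}(p+\de\,\nu(p))|}\de\longrightarrow|\na^2u(p)\,e_1\cdot\nu(p)| .
$$
Differentiate the identity $\na u=u_\nu\,\nu$ along $\Ga$ in the direction $e_1$, and take the scalar product with $\nu(p)$. Since $|\nu|=1$, this shows that $\na^2u(p)\,e_1\cdot\nu(p)$ is the tangential derivative of $u_\nu$ at $p$ in the direction $e_1$. Its absolute value is at most $[u_\nu]_\Ga$.
\end{proof}

\begin{theorem}[Stability and symmetry]\label{th:serrin}
Let $\Om$ be a bounded domain with $C^2$ boundary, and let $u\in C^2(\overline\Om)$ satisfy \eqref{pb} and \eqref{c0}. There are a constant $C$ and concentric balls satisfying \eqref{balls} such that
$$
r_e-r_i\le C\,[u_\nu]_\Ga .
$$
In particular, $\Om$ is a ball if $u_\nu$ is a positive constant on $\Ga$.
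\end{theorem}

\begin{proof}
By \eqref{hopf} and Lemma \ref{lm:limit}, $\ep\le A_\fr\,[u_\nu]_\Ga$. Now apply Theorem \ref{th:all}.
\end{proof}

\begin{remark}
Theorems \ref{th:parallel} and \ref{th:serrin} contain Theorems 4.2, 5.2 and 5.3 of \cite{CMV2}. Neither requires the seminorm to be small, and the same two balls serve for both estimates and for every $\de$. The $C^{2,\tau}$-regularity assumed in \cite{CMV2} is needed only to bound $K$.
\end{remark}

\end{document}
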